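\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\lo}{\mathring{L}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\zb}{\bar{z}}
\newcommand{\kb}{\bar{\kappa}}
\newcommand{\tb}{\bar{\theta}}
\def\st{\stackrel{\text{def}}{=}}

\numberwithin{theorem}{section} \numberwithin{equation}{section}

\title[Logarithmic terms of Poisson and harmonic Bergman kernels]
{Logarithmic terms of Poisson and harmonic Bergman kernels in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The boundary singularities of the Poisson kernel and the harmonic Bergman kernel of a smooth domain generally
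contain logarithms. We solve the analog of Ramadanov's problem for both kernels in $\R^3$: the logarithmic term is
absent along a connected open part of the boundary iff that part lies in a sphere or a plane. In particular, balls
are the only bounded domains with connected boundary and without logarithmic term. Vanishing to third order
suffices, and this order is optimal. The proof rests on an explicit formula for a second-order Taylor coefficient
of the logarithmic term in terms of conformal invariants of the embedded boundary.
\end{abstract}

\maketitle

\section{The results}\label{results}

The Poisson kernel $K$ of a bounded domain $\Omega \subset \R^3$ with smooth boundary $M$ has the form
\begin{equation}\label{K-exp}
   K(x,q) = \frac{d(x)}{2\pi} \left( \frac{1}{|x-q|^{3}} F_K \Big(q,|x-q|,\frac{x-q}{|x-q|}\Big)
   + G_K(x,q) \log |x-q| \right).
\end{equation}
Near $M$, the reproducing kernel $B$ of the space of harmonic functions in $L^2(\Omega)$, known as the harmonic
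Bergman kernel, has the form
\begin{equation}\label{B-exp}
   B(x,y) = \frac{1}{|x-\tilde{y}|^{3}} F_B \Big(x,y,|x-\tilde{y}|,\frac{x-\tilde{y}}{|x-\tilde{y}|}\Big)
   - \frac{2}{\pi} G_B(x,y) \log |x-\tilde{y}|.
\end{equation}
Here $d$ is a smooth positive function on $\Omega$ which equals the distance to $M$ near $M$, and $\tilde{y}$ is the
reflection of $y$ in $M$. The functions $F_K$, $F_B$, $G_K$, $G_B$ are smooth in all their arguments up to the
boundary. These expansions are due to Engli\v{s} \cite[Theorems 1 and 2]{E}, who proved them in all dimensions; we
have only changed constant factors. The Taylor series of $G_K$ and $G_B$ at the points $(p,p)$, $p \in M$, are
uniquely determined. If they vanish, we say that the respective kernel has no logarithmic term. Engli\v{s} observed
that there is no logarithmic term for the ball, and he showed by examples that it is present in general. The Poisson
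kernel of a planar domain never has one.

The model for \eqref{K-exp} and \eqref{B-exp} is Fefferman's expansion of the Bergman kernel of a strictly
pseudoconvex domain \cite{F}. In that setting, Ramadanov \cite{R} conjectured that the absence of the logarithmic
term characterizes the ball. In $\mathbb{C}^2$, it does force the boundary to be locally spherical, by work of Burns
and Graham \cite{G} and of Boutet de Monvel \cite{BdM2}. In complex manifolds of higher dimension there are
counterexamples \cite{EZ}. The results of \cite{E} lead to the harmonic version of Ramanadov's problem: for which
domains does $K$ or $B$ have no logarithmic term? We give the complete answer in dimension three. In higher
dimensions, the problem remains open.

We fix some notation. Let $h$ be the induced metric on $M$ and $\Delta_h$ its non-positive Laplacian. The outer
unit normal $\nu$ defines the second fundamental form $L = \nabla \nu$, the mean curvature $H = \frac{1}{2}\tr (L)$
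and the trace-free part $\lo = L - Hh$. The letter $G$ stands for either of the functions $G_K$ and $G_B$. On the
diagonal, both have the same values.

\begin{prop}\label{diag} For all $p \in M$,
$$
   G(p,p) = \frac{1}{32} \left(\Delta_h H + H |\lo|^2\right)(p).
$$
\end{prop}

The expression in parentheses is the Euler-Lagrange operator of the Willmore functional. Up to a constant, it also
is the obstruction to smoothness in the singular Yamabe problem \cite{ACF}, \cite{GW}. The value $G_K(p,p)$ is a
multiple of the residue density of the Dirichlet-to-Neumann operator, and the relation of that density to the Willmore
equation was found by Wang and Yun \cite{WY}. To our knowledge, this is the strongest restriction on domains without
logarithmic term obtained so far. It admits boundaries of every genus, since stereographic images of Lawson's
minimal surfaces \cite{La} are embedded Willmore surfaces. Our main result excludes all of them except the round
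sphere, and it does so locally.

\begin{theorem}\label{main} Let $G = G_K$ or $G = G_B$, and let $U \subset M$ be open and connected. Then the
following are equivalent.
\begin{itemize}
\item[(a)] $U$ is contained in a sphere or a plane.
\item[(b)] $G$ vanishes to infinite order at $(p,p)$ for all $p \in U$.
\item[(c)] $G(p,q) = O(|p-q|^3)$, locally uniformly for $p,q \in U$.
\end{itemize}
\end{theorem}

The exponent in (c) cannot be lowered to $2$. Indeed, Proposition \ref{diag} and \eqref{ell} below show that
$G(p,q) = O(|p-q|^2)$ on every Willmore surface. Applying the theorem to the components of $M$, we obtain

\begin{cor}\label{ball} The Poisson kernel of $\Omega$ has no logarithmic term iff $M$ is a disjoint union of round
spheres. The same is true for the harmonic Bergman kernel. If $M$ is connected, each of these conditions says that
$\Omega$ is a ball.
\end{cor}

In complex analysis, the solution of Ramadanov's problem in $\mathbb{C}^2$ has been used to characterize domains with
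algebraic Bergman kernel \cite{EXX}. The harmonic counterpart reads as follows.

\begin{cor}\label{alg} Let $M$ be connected. Assume that $B$ is an algebraic function on $\Omega \times \Omega$, or
that $K(\cdot,q)$ is an algebraic function on $\Omega$ for each $q \in M$. Then $\Omega$ is a ball.
\end{cor}

Theorem \ref{main} will be derived from a formula for one further Taylor coefficient of $G$. It is best stated in
the conformal surface theory of Burstall, Pedit and Pinkall \cite[Section 3]{BPP}. Let $z$ be a local complex
coordinate with $h = e^{2\omega}|dz|^2$, and let $Q = L(\partial_z,\partial_z)$. The conformal Hopf differential and
the Schwarzian of $M$ are
\begin{equation}\label{kc}
   \kappa \st e^{-\omega} Q \quad \mbox{and} \quad c \st 2 (\omega_{zz} - \omega_z^2 + HQ).
\end{equation}
The zeros of $\kappa$ are the umbilic points, since $|\lo|^2 = 8 e^{-2\omega} |\kappa|^2$. For points $p,q \in M$
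with coordinates $z + v/2$ and $z-v/2$, we expand
\begin{align}\label{ell}
   \ell(z,v) & \st e^{\frac{3}{2}(\omega(p) + \omega(q))} G(p,q) \notag \\
   & = \ell_0(z) + \ell_2(z) v^2 + \ell_{1,1}(z) |v|^2 + \overline{\ell_2(z)} \bar{v}^2 + O(|v|^4).
\end{align}
The terms of odd degree vanish by a symmetry explained in Section \ref{proofs}. The coefficient $\ell_2$ is not a
tensor, but
\begin{equation}\label{R-def}
   \RR \st \ell_2 - \frac{1}{32} (\ell_0)_{zz} - \frac{9}{64} c \, \ell_0
\end{equation}
turns out to be a local conformal invariant of the embedding.

\begin{theorem}\label{R-form} At all non-umbilic points,
\begin{equation}\label{R-explicit}
   128 \, \RR = \kappa^2 \kb \left( \alpha (\log \kappa)_{z\zb} + 3\beta (\log \kb)_{z\zb}
   + \beta \left| (\log (\kappa \kb^3))_z \right|^2 + \gamma |\kappa|^2 \right),
\end{equation}
where
$$
   (\alpha,\beta,\gamma) = \begin{cases} (22,10,37) & \mbox{if } G = G_K, \\
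   (70,34,121) & \mbox{if } G = G_B. \end{cases}
$$
\end{theorem}

In both cases $\alpha \ne 3\beta$. For this reason, the complex equation $\RR = 0$ forces the surface to be
isothermic and imposes one more real condition. We shall see that no isothermic Willmore surface without umbilic
points satisfies that condition.

\section{Proofs}\label{proofs}

We first express $\ell$ through a conformally covariant pseudodifferential operator on $M$. Covariance determines
$\ell_0$ and $\RR$ up to four constants, which we compute on a circular cylinder and its infinitesimal deformations.
This combination of invariant theory with model calculations follows Graham's treatment of the Bergman kernel in
$\mathbb{C}^2$ \cite{G}. The last step is an analysis of the equations $\ell_0 = \RR = 0$.

We also write $K$ for the harmonic extension operator $L^2(M) \to L^2(\Omega)$, and we set
$$
   \Lambda = \partial_\nu K \quad \mbox{and} \quad T = (K^*K)^{-1}.
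$$
By the calculus of Boutet de Monvel \cite{BdM1}, \cite{E}, these are classical pseudodifferential operators on $M$.
They are real and symmetric, and $\Lambda$ and $T/2$ have the principal symbol of $\sqrt{-\Delta_h}$. Their full
symbols are determined by the germ of the co-oriented surface $M$, and the operators depend smoothly on deformations
of $M$. In order to treat both kernels at once, we put
$$
   (A,S) = (\Lambda,\Lambda) \;\; \mbox{if } G = G_K, \qquad (A,S) = (T/4,T/2) \;\; \mbox{if } G = G_B.
$$
Let $A(p,q)$ be the Schwartz kernel of $A$ with respect to $dvol_h$, restricted to $p \ne q$.

\begin{lem}\label{cov} The logarithmic term of $A(p,q)$ is $-\frac{1}{2\pi} G(p,q) \log|p-q|$. If $\Phi$ is a
M\"obius transformation without pole in $\overline{\Omega}$ and with $\Phi^*|dx|^2 = \mu^2 |dx|^2$, then the kernel
$\hat{A}$ for $\Phi(\Omega)$ satisfies
$$
   A(p,q) = \mu(p)^{\frac{3}{2}} \hat{A}(\Phi(p),\Phi(q)) \mu(q)^{\frac{3}{2}}.
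$$
\end{lem}

\begin{proof} Off the diagonal, the kernel of $\Lambda$ is the normal derivative of \eqref{K-exp} in $x$, and
$\partial_\nu d = -1$. Next, $B(x,y) = (T K(x,\cdot), K(y,\cdot))_{L^2(M)}$ by \cite[(6)]{E}. For $x \to p$, the
functions $K(x,\cdot)$ tend to $\delta_p$ as distributions, and smoothly away from $p$. By pseudolocality, $T$ has
the kernel $B(p,q)$ for $p \ne q$. This proves the first claim.

The Kelvin transform $w \mapsto \mu^{1/2} \Phi^* w$ preserves harmonic functions. Hence
$\Lambda \mu^{1/2} \Phi^*$ and $\mu^{3/2} \Phi^* \hat{\Lambda}$ differ by a function times $\Phi^*$. For $T$, we note
that Green's formula gives $Tg = \Delta w|_M$, where $\Delta^2 w = 0$ in $\Omega$, and $w = 0$, $\partial_\nu w = g$ on
$M$. The transform $w \mapsto \mu^{-1/2} \Phi^* w$ preserves biharmonic functions. On functions vanishing on the
boundary, it multiplies $\partial_\nu w$ by $\mu^{1/2}$, and it multiplies $\Delta w|_M$ by $\mu^{3/2}$ up to a
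multiple of $\partial_\nu w$. Thus $T$ obeys the same law as $\Lambda$. The second claim follows, since the area
element changes by the factor $\mu^2$.
\end{proof}

It follows that the Taylor series of $\ell$ in $v$ is real and even. For a fixed coordinate $z$, it is invariant
under M\"obius transformations. By locality, this applies to any germ of a co-oriented surface and any M\"obius
transformation which is regular there.

We write covectors as complex numbers $\zeta = \xi + i\eta$. For a classical symbol $\sigma$, let
$\langle \sigma \rangle$ be the mean value over $|\zeta| = 1$ of its homogeneous component of degree $-2$. If $\sigma$
is the Weyl symbol of an operator of integer order, then the kernel of that operator at $(z+v/2,z-v/2)$ is the inverse
Fourier transform of $\sigma(z,\cdot)$ at $v$. Its expansion for $v \to 0$ consists of homogeneous terms and the series
$$
   - \frac{1}{2\pi} \sum_{k \ge 0} \frac{1}{k!} \left\langle (i \operatorname{Re} (v \bar{\zeta}))^k \sigma
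   \right\rangle \log |v|.
$$
In particular, for the Weyl symbol $\sigma$ of $e^{3\omega/2} A e^{-\omega/2}$, we get
\begin{equation}\label{moments}
   \ell_0 = \langle \sigma \rangle \quad \mbox{and} \quad \ell_2 = - \frac{1}{8} \langle \bar{\zeta}^2 \sigma \rangle.
\end{equation}

We now recall the facts from \cite[Section 3]{BPP} which we need. For fixed $z$, the functions $\kappa$ and $c$ are
M\"obius invariant. We say that $F$ has type $(m,m')$ if $F dz^m d\zb^{m'}$ does not depend on the holomorphic
coordinate. Then $\kappa$ has type $(\frac{3}{2},-\frac{1}{2})$. If $\tilde{c}$ belongs to a second coordinate
$w$, then $c - \tilde{c} \, w_z^2$ is the Schwarzian derivative of $w(z)$. The equations of Gauss and Codazzi read
\begin{equation}\label{GC}
   \omega_{z\zb} = |\kappa|^2 - \tfrac{1}{4} e^{2\omega} H^2, \qquad
   H_z = 2 e^{-\omega} (\kappa_{\zb} + \omega_{\zb} \kappa).
\end{equation}
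Together with \eqref{kc}, they imply
\begin{equation}\label{Gauss}
   c_{\zb} = 6 \kappa \kb_z + 2 \kb \kappa_z
\end{equation}
and
\begin{equation}\label{W}
   W \st \kappa_{\zb\zb} + \tfrac{1}{2} \bar{c} \kappa = \kb_{zz} + \tfrac{1}{2} c \kb
   = \tfrac{1}{8} e^{3\omega} (\Delta_h H + H |\lo|^2).
\end{equation}
In particular, $W$ has type $(\frac{3}{2},\frac{3}{2})$.

\begin{lem}\label{poly} The functions $\ell_0$ and $\RR$ have the respective types $(\frac{3}{2},\frac{3}{2})$ and
$(\frac{7}{2},\frac{3}{2})$. They are universal polynomials in $\kappa$, $\kb$, their derivatives, and the functions
$\partial_z^j c$, $\partial_{\zb}^j \bar{c}$, $j \ge 0$.
\end{lem}

\begin{proof} Pull-back by the flow of a holomorphic vector field $\chi(z)\partial_z$ varies a quantity $F$ of type
$(m,m')$ by $\chi F_z + \bar{\chi} F_{\zb} + (m \chi' + m' \overline{\chi'})F$. By \eqref{ell}, $\ell$ has type
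$(\frac{3}{4},\frac{3}{4})$ in each of the points $z \pm v/2$. Up to order two in $v$, its variation therefore is
$$
   \left(\chi + \tfrac{1}{8} v^2 \chi''\right) \ell_z + \chi' v \ell_v
   + \tfrac{3}{2} \left(\chi' + \tfrac{1}{8} v^2 \chi'''\right) \ell
$$
plus the complex conjugate. Thus $\ell_0$ has the asserted type. The variations of $\ell_2$, $(\ell_0)_{zz}$ and
$c \ell_0$ differ from those of a quantity of type $(\frac{7}{2},\frac{3}{2})$ by
$$
   \tfrac{1}{8} \chi'' (\ell_0)_z + \tfrac{3}{16} \chi''' \ell_0, \qquad
   4 \chi'' (\ell_0)_z + \tfrac{3}{2} \chi''' \ell_0 \qquad \mbox{and} \qquad \chi''' \ell_0.
$$
These terms cancel in \eqref{R-def}. Since the groups of jets of holomorphic coordinate changes are connected, this
gives the type of $\RR$.

In terms of the signed distance $r$ to $M$, the Euclidean metric is $dr^2 + h + 2rL + r^2 L^2$. The recursive
construction of the symbols of $K$, $\Lambda$, $K^*K$ and $T$, combined with \eqref{moments}, shows that $\ell_0$
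and $\ell_2$ are universal polynomials in $e^{\pm \omega}$, $H$, $Q$, $\bar{Q}$ and the derivatives of $\omega$, $H$,
$Q$, $\bar{Q}$. The same then holds for $\RR$. A M\"obius transformation replaces $\omega$ by $\omega + \log \mu$
and $H$ by $\mu^{-1}(H + \partial_\nu \log \mu)$, and the $1$-jet of $\log \mu$ at a given point $p$ can be prescribed.
So we may assume that $\omega$, $d\omega$ and $H$ vanish at $p$. Repeated differentiation of \eqref{kc} and
\eqref{GC} now expresses all derivatives of $\omega$, $H$ and $Q$ at $p$ as polynomials in the jets of $\kappa$,
$\kb$, $c$, $\bar{c}$. Finally, \eqref{Gauss} eliminates $c_{\zb}$ and $\bar{c}_z$.
\end{proof}

\begin{prop}\label{ansatz} There are constants $\gamma_0$, $\alpha$, $\beta$, $\gamma$, independent of $M$, so that
$\ell_0 = \gamma_0 W$ and
\begin{align}\label{R-poly}
   128 \, \RR & = \alpha \kappa \kb \kappa_{z\zb} + (3\beta - \alpha) \kb \kappa_z \kappa_{\zb}
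   + \beta \kappa \kappa_z \kb_{\zb} \notag \\
   & \quad + 9 \beta \kappa \kappa_{\zb} \kb_z + 3 \beta \kappa^2 \kb_{z\zb} + \gamma \kappa^3 \kb^2.
\end{align}
For $\kappa \ne 0$, this is the same as \eqref{R-explicit}.
\end{prop}

\begin{proof} Linear changes of $z$ show that, in the polynomials of Lemma \ref{poly}, we may discard all monomials
of the wrong type. A product $\kappa^j \kb^k$ has type $(\frac{3j-k}{2},\frac{3k-j}{2})$. Under linear changes,
$\partial_z$, $\partial_{\zb}$, $c$ and $\bar{c}$ add $(1,0)$, $(0,1)$, $(2,0)$ and $(0,2)$, respectively. Hence
$j+k$ is odd. For $\ell_0$, only $(j,k) = (1,0)$ and $(0,1)$ can occur. For $\RR$, the conditions $3j-k \le 7$
and $3k-j \le 3$ allow, in addition, only $(2,1)$ and $(3,2)$.

By the transformation law of $c$, each point $p$ is the center of a coordinate for which $c$, $c_z$ and $c_{zz}$
vanish at $p$. We use such a coordinate and evaluate at $p$. Then $\ell_0$ is a linear combination of
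$\kappa_{\zb\zb}$ and $\kb_{zz}$, and both equal $W$. The only linear monomials left in $\RR$ are
$\kappa_{zz\zb\zb}$ and $\kb_{zzzz}$. By \eqref{Gauss} and \eqref{W}, both equal $W_{zz}$ up to cubic terms. Thus
\begin{align}\label{R-general}
   128 \, \RR & = e_0 W_{zz} + e_1 \kappa \kb \kappa_{z\zb} + e_2 \kb \kappa_z \kappa_{\zb}
   + e_3 \kappa \kappa_z \kb_{\zb} \notag \\
   & \quad + e_4 \kappa \kappa_{\zb} \kb_z + e_5 \kappa^2 \kb_{z\zb} + \gamma \kappa^3 \kb^2
\end{align}
at $p$, with universal constants.

The flow of $\chi = a z^2/2$, $a \in \mathbb{C}$, consists of fractional linear maps and preserves the
normalization of the coordinate. If $F$ has type $(m,m')$, then the variations of $F$, $F_z$, $F_{\zb}$, $F_{z\zb}$
and $F_{zz}$ at $p$ are
$$
   0, \quad a m F, \quad \bar{a} m' F, \quad a m F_{\zb} + \bar{a} m' F_z \quad \mbox{and} \quad a (2m+1) F_z.
$$
In particular, the variation of the right-hand side of \eqref{R-general} must vanish. At an umbilic point, it
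equals $4 a e_0 W_z$. The origin of the graph of $x_1 (x_1^2+x_2^2)^2$ is an umbilic point with $W_z \ne 0$. Hence
$e_0 = 0$. Graphs of cubic polynomials show that $\kappa$, $\kappa_z$, $\kappa_{\zb}$ take arbitrary values at $p$.
Therefore the coefficients of $\kappa \kb \kappa_{\zb}$, $\kappa^2 \kb_{\zb}$, $\kappa \kb \kappa_z$ and
$\kappa^2 \kb_z$ in the variation vanish separately:
$$
   3e_1 + 3e_2 = e_4, \quad 3 e_3 = e_5, \quad e_1 + e_2 = 3 e_3, \quad e_4 = 3 e_5.
$$
With $\alpha = e_1$ and $\beta = e_3$, we obtain \eqref{R-poly} at $p$. Expanding the logarithms identifies the
right-hand sides of \eqref{R-explicit} and \eqref{R-poly}. Since $\kappa \kb^3$ has type $(0,4)$, each term in the
parentheses in \eqref{R-explicit} has type $(1,1)$. So both sides of \eqref{R-poly} have the same type, and the
formula holds in every coordinate.
\end{proof}

We turn to the constants. By locality, we may compute them on the flat solid torus which is the product of the
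unit disc with $\R/2\pi\Z$. On its boundary, we use $z = x_1 + i x_2$, where $x_1$ is the polar angle and $x_2$ is
the axial variable. Then
\begin{equation}\label{cyl}
   \omega = 0, \quad L = dx_1^2, \quad H = \tfrac{1}{2}, \quad \kappa = c = \tfrac{1}{4}, \quad W = \tfrac{1}{32}.
\end{equation}
Let $\rho = |\zeta|$ and $u = \eta^2/\rho^2$. On $e^{i(\xi x_1 + \eta x_2)}$, the operator $\Lambda$ has the eigenvalue
$\lambda = \eta I'_{|\xi|}(\eta)/I_{|\xi|}(\eta)$, where $I_{|\xi|}$ is the modified Bessel function. Bessel's
equation gives $\eta \partial_\eta \lambda + \lambda^2 = \rho^2$. By Lommel's integral, the eigenvalue of $K^*K$ is
$$
   I_{|\xi|}(\eta)^{-2} \int_0^1 I_{|\xi|}(\eta r)^2 r \, dr = \frac{\rho^2 - \lambda^2}{2\eta^2}
   = \frac{\partial_\eta \lambda}{2\eta}.
$$
We write the symbols of $\Lambda$, $2K^*K$ and $T/2$ as
$$
   \sum_{j \ge 0} \lambda_j(u) \rho^{1-j}, \qquad \sum_{j \ge 0} n_j(u) \rho^{-1-j} \qquad \mbox{and} \qquad
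   \sum_{j \ge 0} t_j(u) \rho^{1-j}
$$
with $\lambda_0 = n_0 = t_0 = 1$. Since $\eta \partial_\eta \rho = u \rho$ and $\eta \partial_\eta u = 2u(1-u)$, the
coefficients obey the recursions
$$
   n_j = (1-j) \lambda_j + 2(1-u) \lambda_j', \qquad u n_j + \sum_{i+k=j+1} \lambda_i \lambda_k = 0, \qquad
   \sum_{i+k=j+1} n_i t_k = 0
$$
for $j \ge 0$. These yield
\begin{align*}
   \lambda_1 & = -\tfrac{1}{2} u, \qquad \lambda_2 = \tfrac{1}{2} u - \tfrac{5}{8} u^2, \qquad
   \lambda_3 = -\tfrac{1}{2} u + \tfrac{9}{4} u^2 - \tfrac{15}{8} u^3, \\
   \lambda_4 & = \tfrac{1}{2} u - \tfrac{47}{8} u^2 + \tfrac{221}{16} u^3 - \tfrac{1105}{128} u^4, \\
   \lambda_5 & = -\tfrac{1}{2} u + \tfrac{27}{2} u^2 - \tfrac{531}{8} u^3 + \tfrac{1695}{16} u^4
   - \tfrac{1695}{32} u^5, \\[1mm]
   n_1 & = u-1, \qquad n_2 = 1 - 4u + \tfrac{25}{8} u^2, \qquad n_3 = -1 + 11 u - \tfrac{99}{4} u^2 + 15 u^3, \\
   n_4 & = 1 - 26 u + 124 u^2 - \tfrac{1547}{8} u^3 + \tfrac{12155}{128} u^4, \\
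   n_5 & = -1 + 57 u - \tfrac{2025}{4} u^2 + \tfrac{6045}{4} u^3 - \tfrac{28815}{16} u^4
   + \tfrac{11865}{16} u^5, \\[1mm]
   t_1 & = 1-u, \qquad t_2 = 2u - \tfrac{17}{8} u^2, \qquad t_3 = -4u + \tfrac{27}{2} u^2 - \tfrac{39}{4} u^3, \\
   t_4 & = 8u - \tfrac{485}{8} u^2 + \tfrac{925}{8} u^3 - \tfrac{8137}{128} u^4, \\
   t_5 & = -16 u + 234 u^2 - \tfrac{1737}{2} u^3 + \tfrac{9357}{8} u^4 - \tfrac{8331}{16} u^5.
\end{align*}

\begin{lem}\label{gamma} In both cases $\gamma_0 = \frac{1}{4}$. Moreover, $\gamma = 37$ for $G_K$ and $\gamma = 121$
for $G_B$.
\end{lem}

\begin{proof} The symbol of $A$ has the coefficients $\lambda_j$ or $t_j/2$. The mean value of $u^k$ over the unit
circle is $4^{-k}\binom{2k}{k}$. Hence $\lambda_3$ and $t_3/2$ both have mean value $\frac{1}{128}$. By
\eqref{moments} and \eqref{cyl}, this gives $\ell_0 = \frac{1}{128}$ and $\gamma_0 = \frac{1}{4}$.

On the unit circle, $\bar{\zeta}^2$ has the real part $1-2u$, and its imaginary part is odd in $\eta$. For
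$k=1,\dots,5$, the mean values of $(1-2u)u^k$ are
$-\frac{1}{4}, -\frac{1}{4}, -\frac{15}{64}, -\frac{7}{32}, -\frac{105}{512}$. Thus $(1-2u)\lambda_5$ and
$(1-2u)t_5/2$ have the mean values $-73/2^{14}$ and $-157/2^{14}$, so that $2^{17} \ell_2$ equals $73$ and $157$,
respectively. Now \eqref{R-def} gives $2^{17} \RR = 2^{17} \ell_2 - 36$, and \eqref{R-poly} gives
$2^{17} \RR = \gamma$.
\end{proof}

In view of \eqref{W}, this proves Proposition \ref{diag}.

In order to find $\alpha$ and $\beta$, we deform $M$ to $M_\varepsilon = \{p + \varepsilon f(p) \nu(p)\}$ and
identify $M_\varepsilon$ with $M$. A dot denotes the derivative at $\varepsilon = 0$. Let $J_\varepsilon$ be the ratio
of the area elements of $M_\varepsilon$ and $M$. Then $\dot{J} = 2Hf$. The next result is a version of Hadamard's
variational formula.

\begin{lem}\label{Had} The operators $E_\varepsilon = J_\varepsilon A_\varepsilon$ satisfy
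$$
   \dot{E} = - S f S + f X + X^* f + D,
$$
where $D$ is a differential operator, $X = 0$ for $G_K$, and $X = \frac{1}{4} (\Lambda + 2H) T$ for $G_B$.
\end{lem}

\begin{proof} Differentiating $(K_\varepsilon g)(p + \varepsilon f \nu) = g(p)$ gives $\dot{K} = - K f \Lambda$. The
quadratic form of $J_\varepsilon \Lambda_\varepsilon$ on $L^2(M)$ is the Dirichlet integral of $K_\varepsilon g$ over
the deformed domain. For real $g$, its derivative is
$$
   \int_M f \left(|dg|^2 + (\Lambda g)^2\right) dvol_h - 2 \int_M f (\Lambda g)^2 dvol_h.
$$
This settles the first case. Similarly, the quadratic form of
$N_\varepsilon = J_\varepsilon K_\varepsilon^* K_\varepsilon$ is the integral of $(K_\varepsilon g)^2$ over the deformed
domain. Hence $\dot{N} = f - T^{-1} f \Lambda - \Lambda f T^{-1}$. It remains to differentiate
$J_\varepsilon T_\varepsilon = J_\varepsilon N_\varepsilon^{-1} J_\varepsilon$.
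\end{proof}

\begin{lem}\label{ab} We have $(\alpha,\beta) = (22,10)$ for $G_K$ and $(\alpha,\beta) = (70,34)$ for $G_B$.
\end{lem}

\begin{proof} We linearize \eqref{R-poly} at the cylinder. We extend all first variations complex-linearly in $f$ and
take
$$
   f = e^{i(\tb z + \theta \zb)}, \qquad 0 \ne 2\theta \in \Z + i\Z,
$$
so that $f_z = i \tb f$ and $f_{\zb} = i \theta f$. Each variation below is the product of $f$ and a Laurent
polynomial in $\theta$, $\tb$. An identity between such polynomials on the punctured lattice holds coefficient by
coefficient. We shall compare the terms of total degree $4$. The symbol $O_k$ stands for terms of degree at most $k$.

We have $\dot{h} = 2 f dx_1^2$ and $\dot{L} = - \Hess(f) + f dx_1^2$. The linearized Beltrami equation for a
conformal coordinate $z + \varepsilon \chi + O(\varepsilon^2)$ on $M_\varepsilon$ is $\chi_{\zb} = f/2$. We use its
periodic solution of mean zero. Then $\chi$ and $\bar{\chi}$ have degree $-1$, and $\dot{\omega}$ has degree $0$. It
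follows that
$$
   \dot{\kappa} = \tb^2 f + O_0, \quad \dot{\kb} = \theta^2 f + O_0, \quad
   \dot{H} = \left(2|\theta|^2 - \tfrac{1}{2}\right) f, \quad \dot{c} = O_2.
$$
Hence \eqref{R-poly} yields
\begin{equation}\label{var-1}
   2^{11} \dot{\RR} = - (\alpha \theta \tb^3 + 3 \beta \theta^3 \tb) f + O_2.
\end{equation}
The variation of $|\lo|^2$ is $2(\theta^2 + \tb^2) f + O_0$. Thus $\ell_0 = W/4$ and the last expression in
\eqref{W} imply
\begin{equation}\label{var-2}
   32 \dot{\ell}_0 = (-8 |\theta|^4 + 3 |\theta|^2 + \theta^2 + \tb^2) f + O_0.
\end{equation}

Next, we determine $\dot{\ell}_2$ from Lemma \ref{Had}. The operator $D$ has no logarithmic term. Since $X$ is
translation invariant, $fX + X^* f$ contributes to $\dot{\ell}$ products of $f(z \pm v/2)$ with fixed power series in
$v$. Their coefficients of $v^2$ are $O_2$. The passage from $E_\varepsilon$ to $\ell$ involves two further
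operations. First, the kernel is multiplied at both points by powers of $J_\varepsilon$ and $e^{\omega}$, whose
variations have degree $0$. Second, the coordinate changes. Since the unperturbed series $\ell$ does not depend on $z$,
this adds $-(\chi(z+v/2) - \chi(z-v/2)) \ell_v$ and the analogous term with $\bar{\chi}$. Both operations change the
coefficient of $v^2$ by $O_2$.

Let $s = \sum_j s_j(u) \rho^{1-j}$ be the symbol of $S$, so that $s_j = \lambda_j$ or $s_j = t_j$. The Weyl symbol of
$SfS$ is $f s(\zeta+\theta) s(\zeta-\theta)$. Therefore
$$
   8 \dot{\ell}_2 = \left\langle \bar{\zeta}^2 s(\zeta+\theta) s(\zeta-\theta) \right\rangle f + O_2.
$$
Here the product of the terms with $s_i$ and $s_j$ contributes in degree $6-i-j$. Let the subscripts $\pm$ indicate
evaluation at $\zeta \pm \theta$. The part of degree $4$ of the bracket is
$$
   \Pi = 2 \left\langle \bar{\zeta}^2 \frac{\rho_+}{\rho_-} s_2(u_-) \right\rangle
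   + \left\langle \bar{\zeta}^2 s_1(u_+) s_1(u_-) \right\rangle.
$$
Inserting this and \eqref{var-2} into the variation of \eqref{R-def}, and comparing with \eqref{var-1}, we find
\begin{equation}\label{compare}
   - 256 \, \Pi = 2 \tb^4 + (\alpha+6) \theta \tb^3 + 20 \theta^2 \tb^2 + 3 \beta \theta^3 \tb.
\end{equation}

It remains to evaluate $\Pi$. With $\tau = \zeta/\bar{\zeta}$, we have $u = (2 - \tau - \tau^{-1})/4$. Hence
$$
   s_1 = a_0 + a_1 (\tau + \tau^{-1}), \qquad s_2 = b_0 + b_1 (\tau + \tau^{-1}) + b_2 (\tau^2 + \tau^{-2}),
$$
where
$$
   (a_1,b_0,b_1,b_2) = \begin{cases}
   (\frac{1}{8}, \frac{1}{64}, \frac{1}{32}, -\frac{5}{128}) & \mbox{if } S = \Lambda, \\[1mm]
   (\frac{1}{4}, \frac{13}{64}, \frac{1}{32}, -\frac{17}{128}) & \mbox{if } S = T/2. \end{cases}
$$
The functional $\langle \bar{\zeta}^2 \, \cdot \, \rangle$ extracts the coefficient of $\zeta^{-1} \bar{\zeta}^{-3}$.
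Put $y = \theta/\zeta$ and
$$
   P(y) = \left(\frac{1+y}{1-y}\right)^{\frac{1}{2}} = 1 + y + \tfrac{1}{2} y^2 + \tfrac{1}{2} y^3
   + \tfrac{3}{8} y^4 + \cdots.
$$
Then
$$
   \frac{\rho_+}{\rho_-} \tau_-^j = \tau^j \, P(y) (1-y)^j \, P(\bar{y}) (1-\bar{y})^{-j},
$$
and we need the term with $y^{1+j} \bar{y}^{3-j}$. For $j = -2,\dots,2$, this gives
$$
   0, \quad -\tfrac{1}{8} \tb^4, \quad \tfrac{1}{2} \theta \tb^3, \quad -\tfrac{5}{4} \theta^2 \tb^2, \quad
   \tfrac{3}{2} \theta^3 \tb.
$$
For $i,j \in \{-1,0,1\}$, the product $\tau_+^i \tau_-^j$ is polynomial in $\zeta$ or in $\bar{\zeta}$ unless
$ij=-1$, and so it does not contribute. Each of the two products with $ij=-1$ contributes $-4 \theta \tb^3$.
Altogether,
$$
   \Pi = -\tfrac{1}{4} b_1 \tb^4 + (b_0 - 8 a_1^2) \theta \tb^3 - \tfrac{5}{2} b_1 \theta^2 \tb^2
   + 3 b_2 \theta^3 \tb.
$$
Now \eqref{compare} shows that $\alpha = 256 (8a_1^2 - b_0) - 6$ and $\beta = -256 \, b_2$, which are the asserted
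values.\footnote{The coefficients of $\tb^4$ and $\theta^2 \tb^2$ in \eqref{compare} provide a check. Each of them
requires $b_1 = \frac{1}{32}$, and this holds for both operators.}
\end{proof}

Proposition \ref{ansatz} and Lemmas \ref{gamma} and \ref{ab} prove Theorem \ref{R-form}. We now derive the main
result.

\begin{proof}[Proof of Theorem \ref{main}] Clearly, (b) implies (c). Assume (c). Then $\ell_0 = \ell_2 = 0$ on $U$,
and hence $W = \RR = 0$. We have to show that $\kappa = 0$, since a connected totally umbilic surface lies in a sphere
or a plane. Suppose instead that $\kappa = e^{\varphi + i\psi}$ with real functions $\varphi$ and $\psi$ on some
coordinate disc. The imaginary part of the parentheses in \eqref{R-explicit} is $(\alpha - 3\beta) \psi_{z\zb}$.
Thus $\psi$ is harmonic. After shrinking the disc, we can pass to a holomorphic coordinate $w$ with
$2 \arg (w_z) = \psi$. In this coordinate, which we again call $z$, we have $\kappa = e^\varphi$, and $\RR = 0$ becomes
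\begin{equation}\label{real}
   (\alpha + 3\beta) \varphi_{z\zb} + 16 \beta |\varphi_z|^2 + \gamma e^{2\varphi} = 0.
\end{equation}
Since $\gamma \ne 0$, the function $\varphi$ is not constant. We pass to a smaller disc on which $\varphi_z \ne 0$.

By \eqref{W}, we have $c = -2(\varphi_{zz} + \varphi_z^2)$, and \eqref{Gauss} reads
$c_{\zb} = 8 e^{2\varphi} \varphi_z$. Hence $(e^{2\varphi} \varphi_{z\zb} + e^{4\varphi})_z = 0$. The function in
parentheses is real, and so it is a constant $C$.\footnote{This first integral reflects Thomsen's theorem that
isothermic Willmore surfaces are minimal in a space form; see \cite{T} and \cite[Section 3]{BPP}.} Together with
\eqref{real}, we obtain
$$
   \varphi_{z\zb} = V(\varphi) \st - e^{2\varphi} + C e^{-2\varphi} \quad \mbox{and} \quad
   |\varphi_z|^2 = Y(\varphi) \st a e^{2\varphi} + C' e^{-2\varphi}
$$
with a further constant $C'$ and
$$
   a = \frac{\alpha + 3\beta - \gamma}{16 \beta} = \frac{3}{32}
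$$
for both kernels. Differentiating the second equation in $z$ gives
$\varphi_{zz} \varphi_{\zb} = (Y' - V) \varphi_z$. In particular, $|\varphi_{zz}|^2 = (Y'-V)^2$. A further
differentiation in $\zb$ gives $V'Y + |\varphi_{zz}|^2 = (Y''-V')Y + (Y'-V)V$. Therefore
$$
   Y (Y'' - 2V') = (Y' - V)(Y' - 2V)
$$
on an interval of values of $\varphi$. Both sides are linear combinations of $e^{4\varphi}$, $1$ and
$e^{-4\varphi}$. The coefficients of $e^{4\varphi}$ yield $a(4a+4) = (2a+1)(2a+2)$, i.e., $a=-1$. This contradiction
proves (a).

Finally, assume (a) and let $p \in U$. Near $p$, the domain is given by $r > 0$, where $r$ is an affine function with
unit gradient or $r(x) = \pm (r_0^2 - |x-x_0|^2)/(2r_0)$. Put $[x,y] = (|x-y|^2 + 4 r(x) r(y))^{1/2}$. Let $\Gamma$
be the Green function of $\Delta^2$ on $\Omega$ with Dirichlet conditions. The formulas of Poisson and Boggio (see
\cite{GGS}) and the locality of parametrices of elliptic boundary problems show that
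$$
   K(x,q) - \frac{r(x)}{2\pi |x-q|^3} \quad \mbox{and} \quad
   \Gamma(x,y) - \frac{1}{16\pi} \left( [x,y] + \frac{|x-y|^2}{[x,y]} - 2|x-y| \right)
$$
are smooth up to the boundary near $(p,p)$. The harmonic Bergman projection is $1 - \Delta \Gamma \Delta$. Hence, up
to a smooth function, $B$ is a polynomial divided by a power of $[x,y]$. For vectors $b,b'$ pointing strictly into
$\Omega$ at $p$, it follows that
\begin{equation}\label{rays}
   t \mapsto K(p+tb,p) \quad \mbox{and} \quad t \mapsto B(p+tb,p+tb')
\end{equation}
have asymptotic expansions in powers of $t$, without logarithms, as $t \downarrow 0$. By \eqref{K-exp} and
\eqref{B-exp}, the functions $G_K(p+tb,p)$ and $G_B(p+tb,p+tb')$ then vanish to infinite order at $t=0$. Since this
holds for all $p \in U$ and an open set of vectors $b,b'$, we obtain (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{alg}] Let $p \in M$. For an open dense set of inward vectors $b,b'$, the
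polynomial relation satisfied by the kernel remains non-trivial along the ray in \eqref{rays}. The corresponding
function of $t$ is then algebraic and has a Puiseux expansion at $t=0$. As at the end of the preceding proof, it
follows that the kernel has no logarithmic term. Corollary \ref{ball} completes the proof.
\end{proof}

\end{document}
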